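\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\fs}{\mathcal{F}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\diag}{\mathrm{diag}}
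\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}

\begin{document}

\title[Exotic K\"ulshammer--Puig Pairs]{Exotic K\"ulshammer--Puig Pairs on Realizable Fusion Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p\ge 5$, we exhibit a compatible family of K\"ulshammer--Puig classes which comes from no block, although its fusion system is that of a finite simple group. We also determine all compatible families, and which of them come from blocks, on the $p$-fusion systems of the symmetric groups for $p\ge5$ and of $\PSL_p(q)$ for $p\ge 11$ dividing $q-1$. The proofs use the classification of finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p$. To a block of a finite group algebra over $k$ one attaches a defect group $S$, a saturated fusion system $\fs$ on $S$ and, for each $\fs$-centric subgroup $Q$, a class $\alpha_Q\in H^2(\Aut_\fs(Q),k^\times)$ due to K\"ulshammer and Puig \cite{KP}. These classes agree along chains of centric subgroups, and so form a \emph{compatible family} $\alpha$. Any saturated fusion system together with a compatible family is called a \emph{K\"ulshammer--Puig pair}. A pair is \emph{block realizable} if it is isomorphic to the pair of a block, and \emph{exotic} otherwise. The local sides of the weight conjectures of Alperin and Robinson depend only on $(\fs,\alpha)$, and Kessar, Linckelmann, Lynd and Semeraro \cite{KLLS} have formulated many of the counting conjectures of block theory for arbitrary pairs.

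Lynd and Semeraro \cite[Section 1]{LS} distinguish two ways in which a pair might be exotic. In the first, $\fs$ is the fusion system of a block, but of no block with the family $\alpha$. In the second, $\fs$ is not the fusion system of any block. The second possibility is well documented, see for instance \cite{Kessar,KS,Serwene,LL}. We know of no example of the first in the literature, and it is shown in \cite{KLLS} that there is none with $\fs$ $p$-solvable. In this paper we prove that the first possibility does occur, and that it occurs on the fusion systems of some familiar simple groups.

Write $\fs_p(G)$ for the $p$-fusion system of a finite group $G$. Our first result follows from Propositions \ref{Twist} and \ref{SymBlock}.

\begin{ThmA}
Let $p\ge5$ and $p^2\le n<p^2+2p$. Then there is a compatible family $\alpha$ on $\fs=\fs_p(\Alt(n))$ such that $(\fs,\alpha)$ is exotic.
\end{ThmA}

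For the symmetric groups we give a complete answer, which shows that the range of degrees is no accident. The class of a double cover of $\Sym(n)$ gives rise to a compatible family, which we call the \emph{spin family}.

\begin{ThmB}
Let $p\ge 5$, $n\ge p^2$ and $\fs=\fs_p(\Sym(n))$. Then $\fs$ has exactly four compatible families if $n<p^2+2p$, and exactly two otherwise. In both cases, the block realizable families are the zero family and the spin family.
\end{ThmB}

When $n<p^2$ the Sylow $p$-subgroups of $\Sym(n)$ are abelian, and every family is block realizable by the result of \cite{KLLS} just quoted. Thus, for $p\ge 5$, the system $\fs_p(\Sym(n))$ supports an exotic pair if and only if $p^2\le n<p^2+2p$. To obtain infinitely many examples at a fixed prime, we turn to linear groups.

\begin{ThmC}
Let $p\ge 11$ and let $q\equiv1\pmod p$ be a prime power. Then $\fs_p(\PSL_p(q))$ has exactly two compatible families, and the non-zero one is exotic. In particular, every block with this fusion system has trivial K\"ulshammer--Puig classes.
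\end{ThmC}

Theorems A and B are proved in Section \ref{SymSec}, and Theorem C in Section \ref{PSLSec}. The systems $\fs_p(\Alt(p^2))$ and $\fs_p(\PSL_p(q))$ are simple \cite{OR}. Table \ref{Summary} sets our results beside the earlier ones.

The families are built by changing the class at one minimal centric subgroup and leaving the others alone. This is a cohomological version of the way in which Broto, Levi and Oliver \cite[Proposition 5.1]{BLO} enlarge, and Parker and Semeraro \cite[Lemma 6.4]{PS} prune, the automizer of such a subgroup. Most of the work lies in proving exoticity. We reduce to quasisimple groups along the lines of Kessar \cite{Kessar} and Kessar and Stancu \cite{KS}, but we have to carry the classes through the reduction. This is possible on the perfect residual of each automizer. We then show that in a classical group the class vanishes on the alternating factors of that residual.

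The \emph{gluing problem} \cite{Lin09} asks whether every compatible family is the restriction of a class in $H^2(\fs^c,k^\times)$. It is treated in \cite{Libman} for symmetric, alternating and linear groups, and Lynd and Semeraro raise the possibility that it fails for some exotic pair. The families in Theorems A and C glue by construction. So gluing does not imply block realizability, even when $\fs$ is realizable, and our examples do not decide the gluing problem. We do not treat the primes $2$ and $3$.

We follow \cite{AKO} for fusion systems, \cite{Lin18} for blocks and \cite{GLS} for simple groups. Throughout, $p\ge5$. We abbreviate $H^2(G,k^\times)$ to $H^2(G)$ and write it additively, and $G^{(\infty)}$ is the last term of the derived series of $G$.

\begin{table}[ht]
\caption{Compatible families on some fusion systems.}\label{Summary}
\begin{tabular}{|l|c|c|c|}\hline
Fusion system & \#Families & \#Exotic & Reference\\\hline
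$p$-solvable & varies & 0 & \cite{KLLS}\\\hline
Benson--Solomon & 1 & 1 & \cite{LS,Kessar,Craven}\\\hline
$\Sym(n)$, $p^2\le n<p^2+2p$, $p\ge5$ & 4 & 2 & Theorem B\\\hline
$\Sym(n)$, $n\ge p^2+2p$, $p\ge5$ & 2 & 0 & Theorem B\\\hline
$\PSL_p(q)$, $p\mid q-1$, $p\ge11$ & 2 & 1 & Theorem C\\\hline
\end{tabular}
\end{table}

\section{Preliminaries: Groups}

We use the following standard facts freely. The group $H^2(G)$ is dual to the $p'$-part of the Schur multiplier of $G$. It vanishes if, for all primes $\ell\ne p$, the Sylow $\ell$-subgroups of $G$ are cyclic or generalized quaternion. Inflation from a quotient by a normal $p$-subgroup is an isomorphism. If $N$ is perfect with $H^2(N)=0$, then restriction $H^2(N\rtimes D)\to H^2(D)$ is an isomorphism. As $p\ge5$, this applies when $N$ is a direct product of groups $\SL_c(p)$. In particular, $H^2(\GL_2(p))=0$.

For $\gamma\in H^2(G)$ and commuting $x,y\in G$, let $\langle x,y\rangle_\gamma\in k^\times$ be the commutator of lifts of $x$ and $y$ to the corresponding central extension. For fixed $y$, this is a homomorphism on $C_G(y)$. For $n\ge5$ the group $H^2(\Sym(n))$ has order $2$, and its generator $\sigma_n$ is non-zero on $\Alt(n)$. If $x$ and $y$ have disjoint supports, then $\langle x,y\rangle_{\sigma_n}=-1$ exactly when both are odd.

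If $C\trianglelefteq N$ and $\theta$ is an $N$-stable simple $kC$-module, then $\theta$ extends to a projective representation of $N$ whose factor set is inflated from $N/C$. The resulting element of $H^2(N/C)$ is the \emph{class of $\theta$}.

\begin{definition}
An \emph{abelian datum} in a finite group $G$ is a pair $(A,\theta)$, where $A$ is an abelian $p$-subgroup of $G$ and $\theta$ is a simple projective $k[C_G(A)/A]$-module. If $W$ is the stabilizer of $\theta$ in $\Aut_G(A)=N_G(A)/C_G(A)$, we set $X(A,\theta):=W^{(\infty)}$ and write $\kappa(A,\theta)\in H^2(X(A,\theta))$ for the class of $\theta$.
\end{definition}

The existence of $\theta$ forces $A=O_p(C_G(A))$. The next two lemmas move $X(A,\theta)$ and $\kappa(A,\theta)$ between related groups.

\begin{lemma}\label{Solv}
Let $K\trianglelefteq G$ with $G/K$ solvable, and let $A\le K$. Let $\eta$ be a simple $kC_G(A)$-module lying over a simple $kC_K(A)$-module $\theta$, and let $Y\le\Aut_G(A)$ be perfect. Then $Y\le \Aut_K(A)$, and $Y$ stabilizes $\eta$ if and only if it stabilizes $\theta$. In that case, $\eta$ and $\theta$ have the same class in $H^2(Y)$.
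\end{lemma}
\begin{proof}
The first claim holds since $\Aut_G(A)/\Aut_K(A)$ is solvable. Set $D=C_G(A)$ and $C=C_K(A)$, and let $M$ be the preimage of $Y$ in $N_K(A)$. Then $[M,D]\le K\cap D=C$, so that $MD/C=M/C\times D/C$ with $M/C\cong Y$ and $D/C$ solvable.

Suppose that $M$ stabilizes $\eta$. Then $M/C$ acts on the isomorphism classes of simple constituents of $\eta|_C$ and commutes with the transitive action of $D/C$. The centralizer of a transitive permutation group is isomorphic to a section of that group, so here it is solvable. Hence $M$ stabilizes $\theta$.

Conversely, suppose that $M$ stabilizes $\theta$, and let $I$ be the stabilizer of $\theta$ in $D$. As $M/C$ is perfect, $H^2(MI/C)=H^2(M/C)\oplus H^2(I/C)$. So $\theta$ extends to a projective representation $P$ of $MI$ with factor set $\gamma_1\gamma_2$, where $\gamma_1$ and $\gamma_2$ are inflated from $M/C$ and $I/C$ respectively. By Clifford theory, $\eta=\Ind_I^D(P|_I\otimes P')$ for a projective representation $P'$ of $I/C$ with factor set $\gamma_2^{-1}$. Inflate $P'$ along $MI\to MI/M\cong I/C$. Then $P\otimes P'$ has factor set $\gamma_1$, which is also defined on $MD$ by inflation from $MD/D$. Inducing $P\otimes P'$ to $MD$ gives a projective extension of $\eta$ with factor set $\gamma_1$, as required.
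\end{proof}

\begin{lemma}\label{Central}
Let $Z\le Z(L)$ and let $(A,\theta)$ be an abelian datum in $L/Z$. Assume that $p\nmid|Z|$, or that $A$ has a generating set any two members of which are interchanged by an element of $\Aut_{L/Z}(A)$. Then there is an abelian datum $(A_0,\theta_0)$ in $L$ and an isomorphism $X(A_0,\theta_0)\cong X(A,\theta)$ under which $\kappa(A_0,\theta_0)$ corresponds to $\kappa(A,\theta)$.
\end{lemma}
\begin{proof}
The preimage of $A$ in $L$ is nilpotent. Let $A_0$ be its Sylow $p$-subgroup. Commutation gives an $\Aut_{L/Z}(A)$-invariant alternating pairing $f:A\times A\to O_p(Z)$. If $x$ and $y$ are interchanged, then $f(x,y)=f(x,y)^{-1}$, and so $f(x,y)=1$. Hence $A_0$ is abelian under either assumption.

Let $C_0=C_L(A_0)$ and let $C$ be the preimage of $C_{L/Z}(A)$. Then $C/C_0$ embeds in $\Hom(A,Z)$, and so is a $p$-group. Regard $\theta$ as a simple projective $k[C/A_0]$-module. Let $\theta_0$ be a simple constituent of $\theta|_{C_0}$, with stabilizer $I$ in $C$, and write $\theta=\Ind_I^C\theta_1$ with $\theta_1$ lying over $\theta_0$. As $I/C_0$ is a $p$-group, $\theta_1|_{C_0}=\theta_0$. The modules $\theta_1$ and $\theta_0$ are simple and projective over $I/A_0$ and $C_0/A_0$ respectively, so $|I/A_0|_p=(\dim\theta_0)_p=|C_0/A_0|_p$. Thus $I=C_0$ and $\theta=\Ind_{C_0}^C\theta_0$.

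Let $N_0$ be the stabilizer of $\theta_0$ in $N_L(A_0)$. By the Frattini argument, the stabilizer of $\theta$ is $N_0C$, and $N_0\cap C=C_0$. A projective extension of $\theta_0$ to $N_0$ induces to a projective extension of $\theta$ to $N_0C$ with the same factor set. The isomorphism $N_0/C_0\cong N_0C/C$ now gives the result.
\end{proof}

\begin{notation}
Let $w\ge5$ and let $\Sym(pw)$ act on $\{1,\dots,w\}\times\FF_p$. Fix a generator $\lambda$ of $\FF_p^\times$. Let $e_i$ and $g_i$ be the permutations $(i,y)\mapsto(i,y+1)$ and $(i,y)\mapsto(i,\lambda y)$ which fix all other points, and let $\Sym(w)$ act on the first coordinate. Set
\[\bA_w:=\langle e_1,\dots,e_w\rangle,\qquad \bW_w:=\langle g_1,\dots,g_w\rangle\rtimes\Sym(w)\cong C_{p-1}\wr\Sym(w).\]
The normalizer of $\bA_w$ is $\bA_w\rtimes\bW_w$, and we identify $\bW_w$ with the group of monomial automorphisms of $\bA_w$. We have
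\[\bX_w:=\bW_w^{(\infty)}=\bD_w\rtimes\Alt(w),\quad\text{where}\quad\bD_w:=\langle g_ig_j^{-1}\mid 1\le i,j\le w\rangle.\]
Let $\sigma\in H^2(\bW_w)$ be the restriction of $\sigma_{pw}$, and let $\beta\in H^2(\bW_w)$ be the inflation of $\sigma_w$. The \emph{signs} of a class $\gamma\in H^2(\bW_w)$ are
\[a=\langle(1\,2),(3\,4)\rangle_\gamma,\qquad b=\langle g_1,g_2\rangle_\gamma,\qquad c=\langle(1\,2),g_3\rangle_\gamma.\]
\end{notation}

\begin{lemma}\label{Signs}
The map $\gamma\mapsto(a,b,c)$ is an isomorphism $H^2(\bW_w)\to\{\pm1\}^3$. The signs of $\sigma$ are $(-1,-1,-1)$ and those of $\beta$ are $(-1,1,1)$. The classes $0$, $\sigma$, $\beta$ and $\sigma+\beta$ have distinct restrictions to $\bX_w$.
\end{lemma}
\begin{proof}
The first statement is the theorem of Davies and Morris \cite{DM}. The second holds since the $g_i$ and the transpositions of $\Sym(w)$ are odd in $\Sym(pw)$. Finally, $\beta$ vanishes on $\bD_w$ but not on $\Alt(w)$, while $\langle g_1g_2^{-1},g_2g_3^{-1}\rangle_\sigma=(-1)^3$ shows that $\sigma$ is non-zero on $\bD_w$.
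\end{proof}

The last lemma of this section is needed only for the two smallest primes.

\begin{lemma}\label{E8}
If $p\in\{5,7\}$ and $w\ge p$, then $\bX_w$ is not a section of the Weyl group $W(\mathrm{E}_8)$.
\end{lemma}
\begin{proof}
If $p=7$, then $3^6$ divides $|\bD_w|$ but does not divide $|W(\mathrm E_8)|=2^{14}\cdot3^5\cdot5^2\cdot7$. Let $p=5$ and suppose that the lemma fails. The subgroup $H=\bD_5\rtimes C_5\cong C_4^4\rtimes C_5$ of $\bX_w$ satisfies $H=O^2(H)$ and $Z(H)=1$. As $W(\mathrm E_8)$ has shape $2.\Omega_8^+(2).2$, some subgroup $H^*$ of $\Omega_8^+(2)$ maps onto $H$. Choose $H^*$ minimal. Then the kernel lies in $\Phi(H^*)$, so the preimage of $\bD_5$ is nilpotent and $O_2(H^*)$ maps onto $C_4^4$.

By the Borel--Tits theorem, $H^*$ lies in a maximal parabolic subgroup. This has order divisible by $5$, and so has shape $2^6{:}\GL_4(2)$. No proper parabolic subgroup of $\GL_4(2)$ has order divisible by $5$, so $O_2(H^*)$ has trivial image in $\GL_4(2)$. Then $O_2(H^*)$ is elementary abelian, a contradiction.
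\end{proof}

\section{Preliminaries: Fusion Systems and Blocks}

Let $\fs$ be a saturated fusion system on $S$, and let $\fs^c$ be its full subcategory of centric subgroups. A \emph{compatible family} is a choice of $\alpha_Q\in H^2(\Aut_\fs(Q))$ for each $Q\in\fs^c$, subject to two conditions. The choice is invariant under $\fs$-isomorphisms; and for each chain $Q_0<\dots<Q_m$ in $\fs^c$, the classes $\alpha_{Q_i}$ have the same pullback to the group of $\fs$-automorphisms of $Q_m$ which normalize every $Q_i$. Each class in $H^2(\fs^c,k^\times)$ restricts to a compatible family, and we say that such a family \emph{glues}.

Suppose that $\fs$ is the fusion system of a block of $kG$, defined by a maximal Brauer pair $(S,e_S)$. For $Q\in\fs^c$ and $(Q,e_Q)\le(S,e_S)$, the block $kC_G(Q)e_Q$ has a unique simple module $\eta_Q$. This module is projective over $C_G(Q)/Z(Q)$, and its stabilizer in $\Aut_G(Q)$ is $\Aut_\fs(Q)$. The K\"ulshammer--Puig class $\alpha_Q$ is the negative of the class of $\eta_Q$, see \cite[Section 4]{KLLS}. A principal block gives the zero family.

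The following proposition produces our exotic families.

\begin{proposition}\label{Twist}
Suppose that $S$ is non-abelian and that $A$ is a weakly $\fs$-closed abelian subgroup of index $p$. Let $W=\Aut_\fs(A)$ and let $\gamma\in H^2(W)$ vanish on $N:=N_W(\Aut_S(A))$. Then $\alpha_A=\gamma$, together with $\alpha_Q=0$ for $Q\ne A$, defines a compatible family which glues.
\end{proposition}
\begin{proof}
The group $A$ is centric and has no proper centric subgroup. As $A$ is weakly closed, a morphism of $\fs^c$ with target $A$ has source $A$, and one with source $A$ has image $A$ and target $A$ or $S$. Automorphisms of $S$ in $\fs$ restrict to elements of $N$.

Represent $\gamma$ by a cocycle $f$ which is $1$ on $N\times N$. For a composite $\varphi\circ\psi$ in $\fs^c$, put $\hat f(\varphi,\psi)=f(\varphi|_A,\psi|_A)$ if $\psi$ has source $A$, and $\hat f(\varphi,\psi)=1$ otherwise. Consider three composable morphisms. If the first does not have source $A$, then none does, and every term of the cocycle identity is $1$. Otherwise all the objects involved are $A$ or $S$. The formula $\hat f(\varphi,\psi)=f(\varphi|_A,\psi|_A)$ also holds for $\varphi,\psi\in\Aut_\fs(S)$, so the identity follows from that for $f$. Hence $\hat f$ is a cocycle on $\fs^c$, and it restricts to $\alpha$.
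\end{proof}

A Morita equivalence of blocks is \emph{basic} if it is given by a bimodule with an endopermutation source. We quote the Fong reductions in the following form.

\begin{theorem}\label{Fong}
Let $B$ be a block of $kG$ with defect group $S$, let $N\trianglelefteq G$, and let $B_N$ be a block of $kN$ covered by $B$.
\begin{enumerate}
\item $B$ is basic Morita equivalent to a block of the stabilizer of $B_N$ in $G$.
\item If $B_N$ is $G$-stable, then $S\cap N$ is a defect group of $B_N$. If also $S\cap N=1$, then $B$ is basic Morita equivalent to a block of a central extension of $G/N$ by a $p'$-group.
\item Basic Morita equivalent blocks have isomorphic K\"ulshammer--Puig pairs.
\end{enumerate}
\end{theorem}
\begin{proof}
See \cite[Section 6.8]{Lin18} and \cite{KP} for (i) and (ii). Part (iii) is due to Puig \cite[Section 7]{Puig}; see also \cite{PZ}.
\end{proof}

\begin{proposition}\label{Reduce}
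Let $(\fs,\alpha)$ be block realizable. Assume that $S$ is non-abelian with an abelian subgroup of index $p$, and that $1$ and $S$ are the only strongly $\fs$-closed subgroups. Then $S$ is a defect group of a block of a quasisimple group $K$ with $p\nmid|Z(K)|$, such that each abelian $Q\in\fs^c$ is part of an abelian datum $(Q,\theta_Q)$ in $K$ with
\[X(Q,\theta_Q)=\Aut_\fs(Q)^{(\infty)}\quad\text{and}\quad\kappa(Q,\theta_Q)=-\alpha_Q|_{X(Q,\theta_Q)}.\]
\end{proposition}
\begin{proof}
Choose a block $B$ of $kG$ realizing $(\fs,\alpha)$ with $|G:Z(G)|$ minimal. For $N\trianglelefteq G$, the subgroup $S\cap N$ is strongly closed, and so is $1$ or $S$. Taking $N=Z(O_p(G))\le S$ gives $O_p(G)=1$, so $Z(G)$ is a $p'$-group. By minimality and Theorem \ref{Fong}, every block of a normal subgroup covered by $B$ is $G$-stable. If $S\cap N=1$ then $S\cap NZ(G)=1$, and the same theorem gives $N\le Z(G)$. Thus every non-central normal subgroup of $G$ contains $S$.

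It follows that $F(G)=Z(G)$. As $G$ is non-abelian, it has components $K_1,\dots,K_t$ with $t\ge1$. The product of each conjugacy class of components contains $S$, and two such products meet in a central subgroup, so there is only one class. The block of $K_1\cdots K_t$ covered by $B$ is $G$-stable with defect group $S$. Hence $S=S_1\times\dots\times S_t$, where the $S_i$ are defect groups of conjugate blocks of the $K_i$. The $S_i$ are isomorphic and so non-abelian, and every abelian subgroup of $S$ has index at least $p^t$. So $t=1$.

Set $K=K_1$. Then $C_G(K)=Z(G)$, and $G/K$ is solvable by the Schreier property. For abelian $Q\in\fs^c$, let $\theta_Q$ be a simple constituent of $\eta_Q|_{C_K(Q)}$. Then $(Q,\theta_Q)$ is an abelian datum in $K$. We finish by applying Lemma \ref{Solv} with $Y=X(Q,\theta_Q)$ and with $Y=\Aut_\fs(Q)^{(\infty)}$.
\end{proof}

\section{Blocks of Quasisimple Groups}

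By a \emph{classical group} we mean one of $\SL_n(q)$, $\mathrm{SU}_n(q)$, $\mathrm{Sp}_n(q)$, $\Omega^\pm_n(q)$ with $q$ even, or a spin group over $\FF_q$ with $q$ odd. We always assume that it is quasisimple and that $p\nmid q$.

\begin{lemma}\label{List}
Let $K$ be quasisimple with $p\nmid|Z(K)|$. Suppose that a block of $kK$ has a non-abelian defect group $S$ with an abelian subgroup of index $p$ and rank at least $5$. Then one of the following holds:
\begin{enumerate}
\item $K/Z(K)$ is an alternating group;
\item $K$ is a central quotient of a classical group; or
\item $p\in\{5,7\}$ and $K$ is a central quotient of a simply connected group of type $\mathrm E_6$, ${}^2\mathrm E_6$, $\mathrm E_7$ or $\mathrm E_8$ in characteristic other than $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $p\ge5$, the sporadic groups have $p$-rank at most $4$ \cite[Section 5.6]{GLS}. The Tits group and the groups of Lie type with an exceptional multiplier \cite[Section 6.1]{GLS} have Sylow $p$-subgroups of order at most $p^2$. So, unless (i) holds, $K$ is a central quotient of a simply connected group of Lie type.

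Suppose that $K$ is defined over $\FF_q$ with $p\mid q$, and has untwisted rank $r$. Then $S$ is a Sylow subgroup by \cite{Humphreys}, and $|Z(S)|=q$ and $|S:S'|=q^r$ by \cite[Theorem 3.3.1]{GLS}. A non-abelian $p$-group with an abelian subgroup of index $p$ has $|S:S'|=p|Z(S)|$. Hence $q=p$ and $r=2$. But then $S$ has rank at most $3$ by \cite[Table 3.3.1]{GLS}, a contradiction.

So the characteristic is not $p$. As $S$ is non-abelian, $p$ divides the order of the Weyl group of the ambient algebraic group \cite[Theorem 4.10.2]{GLS}. This leaves (ii) and (iii).
\end{proof}

\begin{lemma}\label{AltData}
Let $K$ be quasisimple with $K/Z(K)\cong\Alt(m)$. Let $A$ be an abelian subgroup of index $p$ in a non-abelian defect group of a block of $kK$, and let $(A,\theta)$ be an abelian datum in $K$. Then, for some $v\ge p$, there is an identification of $A$ with $\bA_v$ under which $X(A,\theta)=\bX_v$ and $\kappa(A,\theta)\in\{0,\sigma|_{\bX_v}\}$.
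\end{lemma}
\begin{proof}
We have $m\ge p^2$, so by inflation we may assume that $K=2.\Alt(m)$. The defect group maps to a Sylow $p$-subgroup of some $\Sym(pv)$, by \cite[Section 6.2]{JK} and \cite{Cabanes}. It is non-abelian and cannot contain $(C_p\wr C_p)^2$, so $p\le v<2p$. Its only abelian subgroup of index $p$ is then $\bA_v$.

Now $\bX_v\le\Aut_K(A)\le\bW_v$ and $C_K(A)=A\times C$, where $C$ is the preimage of $\Alt(m-pv)$. The preimage of $\bX_v$ in $K$ centralizes $C$, so it stabilizes $\theta$, and $X(A,\theta)=\bX_v$. We may extend $\theta$ projectively by letting this preimage act by scalars. The resulting class is $0$ if $Z(K)$ acts trivially on $\theta$, and is $\sigma|_{\bX_v}$ otherwise.
\end{proof}

The next result is what keeps the class $\beta$ out of the classical groups. It makes no assumption on the defect group.

\begin{proposition}\label{Classical}
Let $(A,\theta)$ be an abelian datum in a classical group $L$. Then $X(A,\theta)=R\rtimes Y$, where $R$ is abelian, $Y$ is a possibly empty direct product of alternating groups of degree at least $5$, and $\kappa(A,\theta)$ vanishes on $Y$. If $p$ divides $|Z(L)|$, then $R$ is a $p$-group.
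\end{proposition}
\begin{proof}
Let $U$ be the natural module, on which $A$ acts faithfully, and let $I(U)$ be its isometry group, read as $\GL(U)$ in the linear case. If $L$ is a spin group, let $\widehat L$ be the special Clifford group, a central extension of $\SO(U)$ by $\FF_q^\times$. Otherwise let $\widehat L=I(U)$. In all cases $L\trianglelefteq\widehat L$ with abelian quotient. Set $X=X(A,\theta)$ and $\widehat C=C_{\widehat L}(A)$.

Write $U=U_0\perp U_1\perp\dots\perp U_t$, where $U_0=C_U(A)$ and each other $U_i$ is the sum of a non-trivial homogeneous component of $A$ and the component, if any, with which the form pairs it. Then $C_{I(U)}(A)=I(U_0)\times G_1\times\dots\times G_t$, where $G_i=C_{I(U_i)}(A)$. Outside the spin case, denote these factors by $\widehat G_0,\dots,\widehat G_t$.

In the spin case, for $i\ge1$ the eigenspaces of $A$ on $U_i$ over $\overline{\FF}_q$ fall into dual pairs, because $|A|$ is odd. So $\dim U_i$ is even and $G_i\le\SO(U_i)$. If $g\in\widehat L$ centralizes the image of $A$ in $\SO(U)$, then $x\mapsto[g,x]$ is a homomorphism $A\to\{\pm1\}$, and so is trivial. Hence $\widehat C$ is the full preimage of $\SO(U_0)\times G_1\times\dots\times G_t$. Let $\widehat G_0,\dots,\widehat G_t$ be the preimages of the factors. They commute with each other, as $\widehat G_i$ lies in the even Clifford algebra of $U_i$.

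In all cases, then, $\widehat C$ is a central product of the $\widehat G_i$, and conjugation by $g\in\widehat L$ on $\widehat G_i$ depends only on the restriction of $g$ to $U_i$. Choose a simple $k\widehat C$-module $\eta$ lying over $\theta$, and write $\eta=\eta_0\otimes\dots\otimes\eta_t$ with $\eta_i$ a simple $k\widehat G_i$-module. By Lemma \ref{Solv}, $\eta$ is stable under the preimage $M$ of $X$ in $N_L(A)$.

The group $X$ permutes $U_1,\dots,U_t$. Let $R$ be the kernel of this action. Each $A/C_A(U_i)$ is cyclic and $A$ embeds in their product, so $R$ is abelian. If $p$ divides $|Z(L)|$, then $L$ is linear or unitary and $\epsilon q\equiv1\pmod p$, where $\epsilon=1$ or $-1$ respectively. The characters of $A$ on $U_i$ then form one orbit under $\chi\mapsto\chi^{\epsilon q}$. So $R$ acts on $A/C_A(U_i)$ through powers of $x\mapsto x^{\epsilon q}$, and $R$ is a $p$-group.

Let $\Delta$ be a non-trivial orbit of $X$ on $\{1,\dots,t\}$. As $X$ is perfect, $|\Delta|\ge5$. Fix $j\in\Delta$ and, for $i\in\Delta$, choose $m_i\in M$ with $m_iU_j=U_i$. For $\pi\in\Alt(\Delta)$, let $y_\pi$ be the isometry which acts as $m_{\pi(i)}m_i^{-1}$ on $U_i$ for $i\in\Delta$, and trivially on the other summands. As $\Delta$ varies, these isometries generate a group $Y\cong\prod_\Delta\Alt(\Delta)$. Being perfect, $Y$ lies in the image of $L$ in $I(U)$.

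In the spin case we must lift $Y$ to $L$. If $\pi$ is a product of two disjoint transpositions, the $(-1)$-eigenspace of $y_\pi$ has dimension $2\dim U_j$. This is divisible by $4$, so $y_\pi$ lifts to an involution of $L$ by \cite[Lemma A.4(b)]{LO}. In the non-split double cover of $\Alt(\Delta)$ such elements lift to elements of order $4$. So each factor of $Y$ lifts isomorphically to $L$. The lifts are perfect and commute modulo $Z(L)$, and therefore they commute. Thus in all cases we may regard $Y$ as a subgroup of $L$.

Since $m_i$ stabilizes $\eta$, we may identify $\eta_i$ with the conjugate of $\eta_j$ by $m_i$, for $i\in\Delta$. The element $y_\pi$ acts on $\widehat G_i$ as $m_{\pi(i)}m_i^{-1}$ does for $i\in\Delta$, and centralizes the other factors. So $Y$ normalizes $\widehat C$, and letting $Y$ permute the tensor factors extends $\eta$ to a module for $\widehat C\rtimes Y$. Moreover, $Y$ normalizes $O_p(\widehat C\cap L)=A$, and so embeds in $\Aut_L(A)$. By Lemma \ref{Solv}, $Y$ stabilizes $\theta$ and the class of $\theta$ vanishes on $Y$. As $Y$ is perfect, $Y\le X$. Finally, the image of the perfect group $X$ in $\Sym(t)$ lies in $\prod_\Delta\Alt(\Delta)$, and so $X=R\rtimes Y$.
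\end{proof}

\section{Families related to Alternating and Symmetric Groups}\label{SymSec}

In this section $n\ge p^2$, $w=\lfloor n/p\rfloor$ and $G=\Sym(pw)$. We write $\mathcal G:=\fs_p(G)=\fs_p(\Sym(n))$ and $A:=\bA_w$. Identify $\{1,\dots,p\}\times\FF_p$ with the plane $\FF_p^2$, let $V$ be its group of translations, and set $E:=V\times\langle e_{p+1},\dots,e_w\rangle$. Then $AV$ is a $p$-group containing $A$ and $E$, and we choose a Sylow $p$-subgroup $S$ of $G$ containing $AV$. Both $A$ and $E$ are abelian and $\mathcal G$-centric, and
\[N_G(A)=A\rtimes\bW_w,\qquad N_G(E)=\AGL_2(p)\times(\AGL_1(p)\wr\Sym(w-p)).\]
In any $p$-subgroup of $G$ containing $A$, the $p$-cycles generate $A$. So $A$ is weakly closed.

\begin{lemma}\label{Spin}
If $Q\in\mathcal G^c$, then $C_G(Q)=Z(Q)$. The restrictions of $\sigma_{pw}$ to the groups $N_G(Q)$ define a block realizable family on $\mathcal G$, whose class at $A$ is $\sigma$.
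\end{lemma}
\begin{proof}
Every $p$-element of $C_G(Q)$ lies in $Z(Q)$. The number of fixed points of $Q$ is divisible by $p$, and so must be zero. For an orbit $\Delta$ of $Q$, take a non-trivial central element of the group induced by $Q$ on $\Delta$, and extend it by the identity. This element lies in $Z(Q)$ and has support $\Delta$. So $C_G(Q)$ preserves each orbit of $Q$ and induces a semiregular group on it. Hence $C_G(Q)$ is a $p$-group, and $C_G(Q)=Z(Q)$.

Let $\widehat G$ be a double cover of $G$ with central involution $\zeta$, and put $e=(1-\zeta)/2$. For $Q\in\mathcal G^c$ we have $C_{\widehat G}(Q)=Z(Q)\times\langle\zeta\rangle$, and $e$ is its only block idempotent on which $\zeta$ acts as $-1$. Let $B$ be the block of $k\widehat G$ with maximal Brauer pair $(S,e)$. Then $(Q,e)\le(S,e)$, and $(Q,e)$ is stable under $N_{\widehat G}(Q)$. So the fusion system of $B$ is contained in $\mathcal G$ and contains $\Aut_{\mathcal G}(Q)$ for all $Q\in\mathcal G^c$. It equals $\mathcal G$ by Alperin's fusion theorem. The module $\eta_Q$ is the faithful character of $\langle\zeta\rangle$, whose class is given by $\sigma_{pw}$.
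\end{proof}

This is the spin family of Theorem B. By the first part of the lemma, we may view any compatible family on $\mathcal G$ as a $G$-equivariant choice of classes $\alpha_Q\in H^2(N_G(Q))$, for $Q$ conjugate to a member of $\mathcal G^c$. Whenever $Q\le P$, the classes $\alpha_Q$ and $\alpha_P$ agree on $N_G(Q)\cap N_G(P)$.

\begin{lemma}\label{Inject}
A compatible family $\alpha$ on $\mathcal G$ with $\alpha_A=0$ is zero.
\end{lemma}
\begin{proof}
Otherwise, choose $Q$ of largest order with $\alpha_Q\ne0$. Then $Q=O_p(N_G(Q))$, by compatibility. Also $Q$ contains no conjugate of $A$, since that conjugate would be normal in $N_G(Q)$.

By \cite[Section 2]{AF}, $Q$ is a direct product of iterated wreath products $V_{c_1}\wr\dots\wr V_{c_r}$, where $V_c$ is elementary abelian of order $p^c$ and acts regularly. If the sequence $\mathbf c=(c_1,\dots,c_r)$ occurs $m_{\mathbf c}$ times, then
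\[N_G(Q)/Q\cong\prod_{\mathbf c}\bigl(\GL_{c_1}(p)\times\dots\times\GL_{c_r}(p)\bigr)\wr\Sym(m_{\mathbf c}).\]
As $Q$ has no fixed points and contains no conjugate of $A$, some $c_i$ is at least $2$. Write this group as $N\rtimes D$, where $N$ is the product of the groups $\SL_{c_i}(p)$ and $D$ is obtained by replacing each $\GL_{c_i}(p)$ by $\langle\diag(\lambda,1,\dots,1)\rangle$. Then $D$ normalizes the product $P/Q\ne1$ of the groups of upper unitriangular matrices. As $\alpha_P=0$, the class $\alpha_Q$ vanishes on $D$. But restriction to $D$ is injective, a contradiction.
\end{proof}

\begin{lemma}\label{Constraint}
Let $\alpha$ be a compatible family on $\mathcal G$ and let $\alpha_A$ have signs $(a,b,c)$. Then $b=c$. If $w\ge p+2$, then also $a=c$.
\end{lemma}
\begin{proof}
Let $s=\diag(\lambda,1)$ and $u=\diag(1,\lambda)$ in $\GL_2(p)\le N_G(E)$. These lie in $\bW_w$, where $s$ is a $(p-1)$-cycle in $\Sym(p)$ and $u=g_1\cdots g_p$. If $w\ge p+2$, let $t$ be the transposition $(w-1\ \,w)\in\Sym(w)$. These elements commute and normalize $A$, $E$ and $AV$. So $\alpha_A$ and $\alpha_E$ define the same pairing $\langle\ ,\ \rangle$ on the group they generate.

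Since $H^2(\GL_2(p))=0$, we have $\langle s,u\rangle=1$. In the extension of $\bW_w$ given by $\alpha_A$, a lift of $(1\,2)$ has central square, and so it interchanges suitable lifts of $g_1$ and $g_2$. Hence $\langle(1\,2),g_1g_2\rangle=b$ and $\langle(1\,2),u\rangle=bc^{p-2}=bc$. As $\Sym(p)$ centralizes $u$ and $s$ is odd, $\langle s,u\rangle=bc$. Thus $b=c$.

If $w\ge p+2$, then $t$ centralizes $\GL_2(p)$. The element $su^{-1}$ lies in the perfect group $\SL_2(p)$, so $\langle su^{-1},t\rangle=1$. In $\bW_w$ this value is $ac^p=ac$, and so $a=c$.
\end{proof}

We now study blocks in the range where Lemma \ref{Constraint} leaves room for $\beta$.

\begin{proposition}\label{SymBlock}
Let $w\in\{p,p+1\}$ and let $\fs$ be $\mathcal G$ or $\fs_p(\Alt(n))$. If $(\fs,\alpha)$ is block realizable, then $\alpha_A|_{\bX_w}\in\{0,\sigma|_{\bX_w}\}$.
\end{proposition}
\begin{proof}
Here $S=AV$ and $|S:A|=p$. Also $\Aut_\fs(A)^{(\infty)}=\bX_w$ and $\Aut_\fs(E)^{(\infty)}\cong\SL_2(p)$. A non-trivial strongly closed subgroup meets $Z(S)\le A$. It therefore contains $A$, on which $\bX_w$ is irreducible. An element of $V\setminus A$ is a product of $p$ disjoint $p$-cycles, and so is conjugate to $e_1\cdots e_p$. This conjugacy holds in $\Alt(n)$, since an odd permutation centralizes $e_1\cdots e_p$. So $1$ and $S$ are the only strongly closed subgroups.

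Take $K$, $(A,\theta_A)$ and $(E,\theta_E)$ from Proposition \ref{Reduce}. We go through the cases of Lemma \ref{List}.

In case (iii), $A$ lifts to an elementary abelian subgroup of rank at least $5$ of a simply connected algebraic group $\mathbf G$ of type $\mathrm E_6$, $\mathrm E_7$ or $\mathrm E_8$. For $p\ge5$, the only non-toral elementary abelian $p$-subgroups of these groups have order $5^3$ \cite{Griess}, so $A$ lies in a maximal torus. The Frattini argument, applied to the maximal tori of $C_{\mathbf G}(A)^\circ$, shows that $\Aut_{\mathbf G}(A)$ is a section of the Weyl group of $\mathbf G$, and hence of $W(\mathrm E_8)$. This contradicts Lemma \ref{E8}.

In case (ii), write $K=L/Z$ with $L$ classical. Suppose that $p\nmid|Z|$. Lemma \ref{Central} and Proposition \ref{Classical}, applied to $(E,\theta_E)$, show that $\SL_2(p)$ is abelian or contains $\Alt(5)$. This is false, as $\SL_2(p)$ is non-abelian and has a unique involution. So $p$ divides $|Z|$. Any two of the generators $e_i$ of $A$ are interchanged by an element of $\bX_w$, so the same two results apply to $(A,\theta_A)$. They show that $\bX_w$ is an extension of a $p$-group by a product of non-abelian simple groups. This is impossible, since $\bD_w$ is a non-trivial abelian normal $p'$-subgroup.

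So case (i) holds, and Lemma \ref{AltData} applies with $v=w$. The identification in that lemma differs from ours by an automorphism of $A$ which normalizes $\bX_w$. It normalizes the solvable radical $\bD_w$, and so permutes the common eigenspaces $\langle e_i\rangle$ of $\bD_w$. It therefore lies in $\bW_w$ and fixes $\sigma|_{\bX_w}$. As $\sigma=-\sigma$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
If $w\ge p+2$, then Lemmas \ref{Signs}, \ref{Inject} and \ref{Constraint} show that $\mathcal G$ has at most two compatible families. These are the zero family and the spin family, and both are block realizable.

Let $w\in\{p,p+1\}$ and let $\fs$ be $\mathcal G$ or $\fs_p(\Alt(n))$. The normalizer of $\Aut_S(A)$ in $\bW_w$ maps into the normalizer of a Sylow $p$-subgroup of $\Sym(w)$. The latter is $\AGL_1(p)$, whose Sylow subgroups are cyclic. So $\beta$ vanishes on the former, and Proposition \ref{Twist} gives a compatible family on $\fs$ whose class at $A$ is the restriction of $\beta$. It is exotic by Lemma \ref{Signs} and Proposition \ref{SymBlock}. This proves Theorem A.

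The classes with $b=c$ are $0$, $\sigma$, $\beta$ and $\sigma+\beta$, and compatible families form a group. So Lemmas \ref{Spin}, \ref{Inject} and \ref{Constraint} show that $\mathcal G$ has exactly one family with each of these classes at $A$, and no others. The first two are block realizable, and the last two are exotic by Lemma \ref{Signs} and Proposition \ref{SymBlock}.
\end{proof}

Table \ref{SymTable} records the families on $\mathcal G$ according to their class at $A$.

\begin{table}[ht]
\caption{Compatible families on $\fs_p(\Sym(n))$ for $n\ge p^2$.}\label{SymTable}
\begin{tabular}{|c|c|c|c|}\hline
$\alpha_A$ & Signs & Occurs for & Realized by a block of\\\hline
$0$ & $(1,1,1)$ & $w\ge p$ & $\Sym(pw)$\\\hline
$\sigma$ & $(-1,-1,-1)$ & $w\ge p$ & $2.\Sym(pw)$\\\hline
$\beta$ & $(-1,1,1)$ & $w\in\{p,p+1\}$ & no group\\\hline
$\sigma+\beta$ & $(1,-1,-1)$ & $w\in\{p,p+1\}$ & no group\\\hline
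\end{tabular}
\end{table}

\section{Families related to $\PSL_p(q)$}\label{PSLSec}

Let $p\ge11$ divide $q-1$, and set $G=\PSL_p(q)$ and $\fs=\fs_p(G)$. Let $T$ be the image in $G$ of the diagonal subgroup of $\SL_p(q)$, let $A=O_p(T)$, and let $x$ be the image of the permutation matrix of $(1\,2\cdots p)$. Then $S=A\langle x\rangle$ is a Sylow $p$-subgroup of $G$. Its order is $((q-1)_p)^{p-1}$, so infinitely many systems arise as $q$ varies. The group $A$ has rank at least $p-2$.

Let $\omega\in\FF_q^\times$ have order $p$ and let $z$ be the image of $\diag(1,\omega,\dots,\omega^{p-1})$. For $y\in S\setminus A$, a diagonal matrix commutes with $y$ modulo scalars only if its entries form a geometric progression whose ratio is a power of $\omega$. Hence $C_T(y)=\langle z\rangle$ and $Z(S)=\langle z\rangle$. An abelian subgroup of $S$ not contained in $A$ thus has order at most $p^2$, so $A$ is weakly closed. The common eigenspaces of the preimage of $A$ are the coordinate axes, and $\Aut_\fs(A)\cong\Sym(p)$.

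\begin{lemma}\label{PSLFamilies}
The system $\fs$ has exactly two compatible families. The non-zero one glues, and its class at $A$ is $\sigma_p$.
\end{lemma}
\begin{proof}
As $H^2(\AGL_1(p))=0$, Proposition \ref{Twist} gives the stated family. It remains to show that $H^2(\Aut_\fs(Q))=0$ for each centric $Q\ne A$. Such a subgroup contains $z$ and some $y\in S\setminus A$.

If $Q$ is abelian, then $Q=\langle y,z\rangle\cong C_p\times C_p$. Commutation in $\SL_p(q)$ gives a non-zero $\Aut_\fs(Q)$-invariant alternating form on $Q$, so $\Aut_\fs(Q)\le\SL_2(p)$.

If $Q$ is non-abelian, then $Z(Q)=\langle z\rangle$. So $N_G(Q)$ permutes the eigenspaces of a preimage of $z$ affinely, and $N_G(Q)/N_T(Q)\le\AGL_1(p)$. A $p'$-element $t\in N_T(Q)$ satisfies $[t,y]\in Q\cap O_{p'}(T)=1$, so that $t\in\langle z\rangle$ and $t=1$. Thus $N_T(Q)$ is a $p$-group.

In both cases, the Sylow $\ell$-subgroups of $\Aut_\fs(Q)$ for $\ell\ne p$ are cyclic or generalized quaternion, as required.
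\end{proof}

\begin{proof}[Proof of Theorem C]
A preimage in $\SL_p(q)$ of $y\in S\setminus A$ has characteristic polynomial $\xi^p-1$. So it is conjugate to $\diag(1,\omega,\dots,\omega^{p-1})$ in $\GL_p(q)$. The conjugacy holds in $\SL_p(q)$, since diagonal matrices attain every determinant. A non-trivial strongly closed subgroup contains $z$, and so contains $S\setminus A$ and equals $S$.

Suppose that $(\fs,\alpha)$ is block realizable, and take $K$ and $(A,\theta_A)$ from Proposition \ref{Reduce}. Then $X(A,\theta_A)=\Alt(p)$ is simple. Case (i) of Lemma \ref{List} is excluded by Lemma \ref{AltData}, and case (iii) by $p\ge11$. So $K$ is a central quotient of a classical group.

Let $\mu$ generate the Sylow $p$-subgroup of $\FF_q^\times$. The group $A$ is generated by the images of the diagonal matrices with $\mu$ in position $1$, $\mu^{-1}$ in position $i$ and $1$ elsewhere, for $2\le i\le p$. Any two of these are interchanged by an element of $\Alt(p)$. So Lemma \ref{Central} and Proposition \ref{Classical} apply, and we have $R=1$ and $Y=X(A,\theta_A)$. Hence $\alpha_A$ vanishes on $\Alt(p)$. As $\sigma_p$ does not, Lemma \ref{PSLFamilies} gives $\alpha=0$.
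\end{proof}

\end{document}
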